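\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The tame--wild dichotomy for commutative local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a commutative local ring, with no chain condition, is
either tame or wild for finitely presented modules, provided that its
residue field is perfect or of characteristic different from $2$. The
tame rings are characterized by three conditions on finitely generated
ideals, and their structure is determined. After a flat extension their
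modules are described by strings and bands; one family of rings, which
has no noetherian counterpart, requires a reduction to countable
subrings. It is also shown that the $\lambda$-dimension of a tame local
ring is at most $4$, and that this bound is attained.
\end{abstract}
\maketitle

\section{Introduction, definitions and preliminaries}
\label{S:pre}
Rings are commutative and have an identity, apart from matrix rings,
endomorphism rings and the free algebras $R\langle X,Y\rangle$. Local
rings need not be noetherian. For a local ring $R$ we write $\m$ for the
maximal ideal and $k$ for the residue field. A bar denotes reduction
modulo $\m$, and $\mu(E)$ is the least number of generators of a module
$E$. We put $(x:y)=\{r\in R\mid ry\in Rx\}$, and we call $x,y$
{\it incomparable} if neither divides the other. A module is
{\it uniserial} when its submodules form a chain. As in \cite{Cou}, a
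{\it valuation ring} is a uniserial ring, possibly with zero divisors,
and an {\it arithmetic ring} is one whose localizations at maximal
ideals are valuation rings.

Matrices over a valuation ring can be diagonalized, so that finitely
presented modules are direct sums of cyclic modules. Warfield \cite{War}
proved that no other local ring has this property. This decomposition is
the tool with which Couchot \cite{Cou} bounds the $\lambda$-dimension of
arithmetic rings. Its global form, also studied in \cite{Cou}, is now
known to fail for some B\'ezout domains \cite{HM}. Here we determine the
local rings over which finitely presented modules can be classified at
all.

For noetherian rings this problem was solved by Drozd \cite{Dro} in the
case of algebras (see also \cite{Rin}), and by Klingler and Levy
\cite{KL1,KL2,KL3} in general, up to an inseparable case in
characteristic $2$. These authors detect wildness on modules of finite
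length. This cannot be done in general: if $\m$ is not finitely
generated, no nonzero module of finite length is finitely presented. In
fact new wild rings and new tame rings both occur
(Examples~\ref{E:wild} and~\ref{E:pseudo}).

An {\it inflation} of $R$ is a flat local $R$-algebra $R'$ whose maximal
ideal is $\m R'$. Its residue field is denoted by $k'$. An inflation
with $k'$ algebraically closed, and free over $R$, is obtained by
adjoining transfinitely often a root of a monic polynomial with
irreducible reduction.

We say that $R$ is {\it wild} if there is a matrix $\Phi$ over
$R\langle X,Y\rangle$ such that, for every inflation $R'$, the modules
$E(A,B)=\coker\Phi(A,B)$, where $n\geq1$ and $A,B\in M_n(R')$, satisfy:
\begin{itemize}
\item if $E(A,B)\simeq E(A',B')$ then the pairs $(\bar A,\bar B)$ and
$(\bar A',\bar B')$ are similar;
\item if the pair $(\bar A,\bar B)$ is indecomposable then so is
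$E(A,B)$.
\end{itemize}
A classification over such a ring would contain that of all finite
dimensional $k\langle X,Y\rangle$-modules.

We say that $R$ is {\it tame} if it has an inflation $R'$, with $k'$
algebraically closed, over which modules with $a$ generators depend on
at most $a$ parameters, in the following sense.
\begin{itemize}
\item[$(*)$] For each matrix $\Phi$ with $a$ rows over
$R'[T_1,\dots,T_N]$ there are a nonempty open set $U\subseteq k'^N$ and
a morphism $f:U\to k'^a$ such that, for each $z\in k'^a$, the modules
$\coker\Phi(\tau)$ with $\tau\in R'^N$ and $\bar\tau\in f^{-1}(z)$ form
at most $a+1$ isomorphism classes.
\end{itemize}

Three classes of rings will appear. A local ring is
\begin{itemize}
\item {\it nodal} if $\m=P+Q$, where $P,Q$ are uniserial ideals and
$PQ=0$;
\item {\it pseudo-nodal} if $\m=Rt+Q$, where $Q$ is a uniserial ideal,
$R/Q$ is a valuation ring, and $tc\in Qc$ for all $c\in Q$;
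\item a {\it Klein ring} \cite{KL1} if $\mu(\m)=2$, $\mu(\m^2)=1$,
$\m^3=0$ and $z^2=0$ for all $z\in\m$.
\end{itemize}
The nodal rings with $P\cap Q=0$ are the fibre products $V\times_kW$ of
two valuation rings. Valuation rings are obtained for $Q=0$.

\begin{theorem}
\label{T:main}
Let $R$ be a local ring whose residue field is perfect or of
characteristic different from $2$. The following are equivalent.
\begin{enumerate}
\item $R$ is not wild.
\item $R$ satisfies the three conditions:
\begin{itemize}
\item[(a)] $\mu(I)\leq2$ for each finitely generated ideal $I$;
\item[(b)] $\m\subseteq(x:y)+(y:x)$ for all $x,y\in R$;
\item[(c)] if $I$ is a finitely generated ideal and $I^2$ is not
principal, then $z^2\notin\m I^2$ for all $z\in I\setminus\m I$.
\end{itemize}
\item $R$, or a localization at a maximal ideal of a quadratic \'etale
$R$-algebra, is a nodal, pseudo-nodal or Klein ring.
\item $R$ is tame.
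\end{enumerate}
\end{theorem}

If $R$ is henselian and $k$ is algebraically closed, then (3) describes
$R$ itself. If $k$ is imperfect of characteristic $2$, the theorem
applies to an inflation of $R$. Condition (b) should be compared with
Jensen's criterion \cite{Jen}. A ring $R$ is arithmetic exactly when all
the rings $R/((x:y)+(y:x))$ are zero, and its localizations at maximal
ideals satisfy (b) exactly when these rings are von Neumann regular.

Section~\ref{S:wild} contains the proof of $(1)\Rightarrow(2)$, which
is valid for any residue field, and section~\ref{S:str} that of
$(2)\Rightarrow(3)$. In section~\ref{S:mod} the modules are described
and the proof is completed. Section~\ref{S:dim} deals with the
$\lambda$-dimension.

We often use that a matrix with entries in a uniserial ideal can be
diagonalized by elementary operations. The next proposition is standard.
It shows that invariants computed over an inflation are complete
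invariants over $R$.

\begin{proposition}
\label{P:desc}
Let $R'$ be an inflation of $R$, and $E,F$ finitely presented
$R$-modules. If $E\otimes R'\simeq F\otimes R'$ then $E\simeq F$.
\end{proposition}

\textbf{Proof.}
Let $\Lambda$ be the image of $\mathrm{End}(E\oplus F)$ in
$\mathrm{End}_k(\bar E\oplus\bar F)$, and $e,f\in\Lambda$ the two
projections. By flatness the corresponding algebra over $R'$ is
$\Lambda\otimes k'$. So $\Lambda e\otimes k'\simeq\Lambda f\otimes k'$,
and $\Lambda e\simeq\Lambda f$ by the Noether--Deuring theorem. Hence
there are maps $E\to F$ and $F\to E$ which are mutually inverse modulo
$\m$. Their composites are surjective endomorphisms of finitely
generated modules, so they are bijective.
\qed

\begin{proposition}
\label{P:excl}
No local ring is both tame and wild.
\end{proposition}

\textbf{Proof.}
Let $\Phi(X,Y)$ be a matrix with $c$ rows as in the definition of a wild
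ring. We substitute two generic $n\times n$ matrices and apply $(*)$,
with $N=2n^2$ and $a=cn$. Each fibre of $f$ lies in finitely many
similarity classes, so its dimension is at most $n^2$. Then
$2n^2\leq n^2+cn$, which is false for $n>c$.
\qed

\section{Wild rings}
\label{S:wild}
Three families of modules are needed. The first is classical. The second
adapts the use of $4\times4$ block matrices in the similarity problem
over $\mathbb Z/p^2\mathbb Z$ \cite{Nag}. The third extends to arbitrary
ideals the wildness of $k[x,y]/(x^2,xy^2,y^3)$ and of its artinian
analogues \cite{Dro,Rin,KL1}.

\begin{theorem}
\label{T:wild}
A local ring which fails to satisfy one of \textnormal{(a), (b), (c)} is
wild.
\end{theorem}

\textbf{Proof.}
In each case the properties of the chosen elements are preserved by
inflation, so we write $R$ for $R'$. The entries of $\Phi$ will lie in
$\m$. A map $\varphi:E(A,B)\to E(A',B')$ is given by matrices $H,G$ with
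$H\Phi=\Phi'G$, where primes refer to $(A',B')$, and $\bar H$ is
determined by $\varphi$. We shall extract from $\bar H$ a morphism of
pairs $\varphi^\natural:(\bar A,\bar B)\to(\bar A',\bar B')$,
compatibly with sums, composition and identities. We shall also check
that an idempotent $\varphi$ with $\varphi^\natural=0$ has $\bar H=0$,
hence is zero by Nakayama's lemma. These facts imply that $R$ is wild.

\smallskip
1. Suppose that (a) fails. There is an ideal $I=(x,y,z)$ with
$\mu(I)=3$. Take $\Phi=x+yX+zY$. Modulo $\m I$ we get $\bar H=\bar G$,
$\bar H\bar A=\bar A'\bar H$ and $\bar H\bar B=\bar B'\bar H$. We put
$\varphi^\natural=\bar H$.

\smallskip
2. Suppose that (b) fails. Let $\mathfrak c=(x:y)+(y:x)$ and
$t\in\m\setminus\mathfrak c$. Take $\Phi=x1_4+y(J+t\Theta)$, where
\[
J=\begin{pmatrix}0&0&0&0\\1&0&0&0\\0&1&0&0\\0&0&0&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&X&0&1\\0&0&0&0\\0&0&0&0\\0&0&Y&0\end{pmatrix}.
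\]
Every relation between $x$ and $y$ has its coefficients in
$\mathfrak c$. So, modulo $\mathfrak c$, we have $H\equiv G$ and
$HJ-JH\equiv t\Delta$, where $\Delta=\Theta'H-H\Theta$. In particular
$\bar H$ commutes with $J$, whence
\[
\bar H=\begin{pmatrix}h&0&0&0\\h_1&h&0&0\\h_2&h_1&h&h_3\\h_4&0&0&h_5
\end{pmatrix}.
\]
The block matrix $C=HJ-JH$ satisfies $C_{14}=C_{43}=C_{12}+C_{23}=0$.
Since $t\notin\mathfrak c$, the matrix $\bar\Delta$ satisfies the same
equations. They read
\[h_5=h,\qquad\bar B'h=h_5\bar B,\qquad\bar A'h=h\bar A.\]
We put $\varphi^\natural=h$. If $\varphi$ is an endomorphism and $h=0$,
then $\bar H$ is nilpotent.

\smallskip
3. Suppose that (a) holds and (c) fails. There is an ideal $I=(x,y)$
such that $x^2\in\m I^2$ and $xy,y^2$ give a basis of $I^2/\m I^2$.
Before passing to an inflation we note that
\begin{equation}\label{e:col}
cy\in I^2\ \Longrightarrow\ c\in I.
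\end{equation}
Indeed, let $L=I+Rc$. Multiplication by $y$ maps $L/\m L$ to
$I^2/\m I^2$, so $x,y$ are independent in $L/\m L$, and $L=I$ by (a).

Let $F=\bigoplus_{1\leq j\leq l\leq10}F_{l,j}$, where $F_{l,j}=R^n$. We
write $F=D\oplus C_1\oplus\dots\oplus C_5$, with
\[D=\bigoplus_{j<l}F_{l,j},\qquad C_i=F_{2i-1,2i-1}\oplus F_{2i,2i}.\]
Let $\gamma_1=1_2$, and let $\gamma_2,\dots,\gamma_5$ be the invertible
matrices
$\left(\begin{smallmatrix}0&1\\1&Z\end{smallmatrix}\right)$ for
$Z=0,1,A,B$. Define an endomorphism $g$ of $F$ as follows. It maps
$F_{l,j}$ identically onto $F_{l,j+1}$ for $j<l$, it maps $C_{i+1}$ to
$C_i$ by $\gamma_i^{-1}\gamma_{i+1}$, and $g(C_1)=0$. We put
\[\psi=y-xg,\qquad E(A,B)=F/\psi(D+yF).\]
This presentation comes from a fixed matrix over $R\langle X,Y\rangle$.

For $u\in D$ we have $H\psi(u)=\psi'(w)$ with $w\in D'+yF'$. Comparing
the coefficients of $y$ and $x$ modulo $\m I$ gives
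\begin{equation}\label{e:one}
\bar H\bar D\subseteq\bar D',\qquad
\bar H\bar g=\bar g'\bar H\ \text{ on }\bar D.
\end{equation}
For any $u\in F$ we have $yH\psi(u)=\psi'(w)$ with $w\in D'+yF'$. The
matrix of $g'$ is strictly triangular for a suitable order of the basis.
As $\psi'(w)\in I^2F'$, \eqref{e:col} shows, one coordinate after the
other, that $w\in IF'$. Write $w=xw_1+yw_2$. Then $\bar w_1\in\bar D'$,
because $x\notin Ry$. The coefficients of $y^2$ and $xy$ modulo
$\m I^2$ give $\bar w_2=\bar H\bar u$ and
$\bar H\bar g\bar u=\bar g'\bar w_2-\bar w_1$. Thus
\begin{equation}\label{e:two}
\bar H\bar g\equiv\bar g'\bar H\pmod{\bar D'}.
\end{equation}

Let $L_j=\bigoplus_{j'\geq j}\bar F_{l,j'}$, the sum being over all $l$.
Then $L_1=\bar F$ and $L_{j+1}=\bar g(L_j\cap\bar D)$, so
$\bar HL_j\subseteq L'_j$ by \eqref{e:one}. Since
$\bar C_i\simeq(\bar D+L_{2i-1})/(\bar D+L_{2i+1})$, we get maps
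$H_i:\bar C_i\to\bar C'_i$ which preserve the second summands. If
$u\in\bar C_{i+1}$, the component of $\bar Hu$ in $\bar D'$ lies in
$L'_{2i+1}$, and so does its image under $\bar g'$. Therefore
\eqref{e:two}, read modulo $\bar D'+L'_{2i+1}$, gives
$H_i\bar g=\bar g'H_{i+1}$ on $\bar C_{i+1}$. It follows that
$H_1\bar\gamma_i=\bar\gamma'_iH_i$ for all $i$.

So $H_1$ preserves the two summands of $k^n\oplus k^n$ and the diagonal,
and it maps the graphs of $\bar A,\bar B$ into those of
$\bar A',\bar B'$. This means that $H_1=h\oplus h$ for a morphism of
pairs $h$. We put $\varphi^\natural=h$.

Let $\varphi$ be idempotent with $h=0$. All the $H_i$ vanish, so
$\bar H$ is nilpotent, hence zero, on $\bar F/\bar D$. Thus
$\im\bar H\subseteq\bar D$, and this image is stable under $\bar g$ by
\eqref{e:one}. But $\bar g$ is nilpotent, and injective on $\bar D$.
Hence $\bar H=0$.
\qed

\begin{example}
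\label{E:wild}
Let $N=(\mathbb Q_p/\mathbb Z_p)^2$ and let $R$ be the trivial extension
of $\mathbb Z_p$ by $N$. A finitely generated ideal is principal or
contained in $N$, so (a) and (c) hold. Since $N=\bigcap\m^n$, every
noetherian factor ring of $R$ is a valuation ring. However, for
$x=(p^{-2},0)$ and $y=(0,p^{-2})$ in $N$ we have $(x:y)=(y:x)=Rp^2$. So
$R$ is wild.
\end{example}

\section{The structure of tame rings}
\label{S:str}
We first give some criteria for a ring to be a valuation ring.

\begin{lemma}
\label{L:glue}
Let $R$ be local, $Ry$ a uniserial ideal, and $L\subseteq\m y$ an ideal
such that $R/L$ is a valuation ring. Then $R$ is a valuation ring.
\end{lemma}

\textbf{Proof.}
For $a\in R$, either $a\in Ry+L=Ry$, or $y\in Ra+\m y$ and then
$y\in Ra$. The ideals contained in $Ry$ form a chain, and so do those
containing $Ry$.
\qed

\begin{lemma}
\label{L:val}
Let $R$ be a local ring satisfying \textnormal{(a)} and
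\textnormal{(b)}.
\begin{enumerate}
\item If $x,y$ are incomparable, then $R/(x:y)$ is a valuation ring. If
$t\in\m\setminus\m^2$, then $R/Rt$ is a valuation ring.
\item If $\m$ is principal, then $R$ is a valuation ring.
\item If $\m=\m^2$ and $I^4$ is principal for each finitely generated
ideal $I$, then $R$ is a valuation ring.
\end{enumerate}
\end{lemma}

\textbf{Proof.}
(1) For $a,b\in R$, two of the elements $x,ay,by$ generate
$(x,ay,by)$. One of them is $x$, since $x\notin Ry$. So
$(x,y)/Rx\simeq R/(x:y)$ is uniserial. For $a,b\in\m$, the element $t$
belongs to a minimal generating set of $(t,a,b)$, so $(t,a,b)/Rt$ is
cyclic.

(2) Let $\m=Rt$, and suppose that $x=tx'$ and $y=ty'$ are incomparable.
Then so are $x',y'$. As $\m$ is principal, by (b) we may assume that
$ty'=cx'$. Here $c$ is not a unit, so $c=c't$ and $y=c'x$, a
contradiction.

(3) Let $x',y'$ be incomparable, $\fa=(x':y')$ and $\fb=(y':x')$. Then
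$\fa+\fb=\m$. We claim that $\fa=\m$ or $\fb=\m$. Otherwise the
valuation rings $R/\fb$ and $R/\fa$ have nonzero idempotent maximal
ideals, so there are $u\in\fa$, $v\in\fb$ with $u^4\notin\fb$,
$v^4\notin\fa$. But $(u,v)^4$ is generated by one monomial, which lies
in $\fa$ or in $\fb$. This proves the claim.

Now suppose that $x,y$ are incomparable. They lie in $J^{16}$ for some
finitely generated ideal $J\subseteq\m$. Write $J^4=Rc$, $x=c^4x'$ and
$y=c^4y'$. By the claim we may assume that $\m y'\subseteq Rx'$, and
then $\m y'\subseteq\m x'$. Let $cy'=dx'$, so that $y=c^3dx'$. Let $i$
be the greatest integer such that $e=c^id^{4-i}$ generates $(c,d)^4$. If
$i=4$ then $y\in Rx$. So $i<4$, and $c^{i+1}d^{3-i}\in\m e$. Multiplying
by $y'$ we get $ex'\in\m ex'$. Hence $ex'=0$ and $x=0$, a contradiction.
\qed

\bigskip
In the rest of this section $R$ satisfies (a), (b), (c), and $k$ is
perfect or of characteristic different from $2$.

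Let $I=(u,v)$ be an ideal with $I^2$ not principal. By (a) there is a
quadratic form $q$ over $R$ such that $q(u,v)=0$ and $\bar q\neq0$, and
$\bar q$ is unique up to a scalar. By (c) it is not a multiple of the
square of a linear form. So its discriminant is nonzero, by the
hypothesis on $k$. After a change of generators we may assume that the
relation is $u^2+\beta uv+\gamma v^2=0$. The algebra
$S=R[T]/(T^2+\beta T+\gamma)$ is \'etale, and the two roots $\tau,\tau'$
of this polynomial in $S$ differ by a unit. Then
\[x=u-\tau v,\qquad y=u-\tau'v\]
generate $IS$, and $xy=0$. The localization $R'$ of $S$ at a maximal
ideal is an inflation of $R$. We say that $(R',x,y)$ is a
{\it splitting} of $I$.

\begin{lemma}
\label{L:split}
Assume that $I=\m$ or that $\dim_k\m/\m^2\leq1$. Then the ideals $(x:y)$
and $(y:x)$ of $R'$ have sum $\m R'$, and $R'/(x:y)$ and $R'/(y:x)$ are
valuation rings.
\end{lemma}

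\textbf{Proof.}
The sum is the first Fitting ideal of $IR'$. That of $I$ is
$(u:v)+(v:u)=\m$, and Fitting ideals commute with base change.

Let $B=S/(x:y)$. As the involution of $S$ exchanges $x$ and $y$, it is
enough to prove that $B_\n$ is a valuation ring for each maximal ideal
$\n$ of $S$. This ring is nonzero, since $IS_\n$ is not principal. We
have $B\simeq IS/Sx$, and this module is generated over $R$ by $v$ and
$\tau v=u$. So $B$ is a quotient of the $R$-module $I$. It follows that
$B_\n$ satisfies (a) and (b), and that $\dim_kN/\m N\leq2$ for each
finitely generated ideal $N$ of $B$.

If $I=\m$ then $\m B=vB$, and Lemma~\ref{L:val}(2) applies. If $S/\m S$
is a field then each $N$ is principal. There remains the case where
$\dim_k\m/\m^2\leq1$ and $S$ has two maximal ideals $\n,\n'$.

Suppose that $N_\n$ is not principal. Then $N_{\n'}=0$, so $eN=0$ for
some $e\notin\n'$. The ideal $N+Be$ is nonzero at $\n'$, so it is
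principal at $\n$. There it must be generated by $e$. Hence $N_\n^2=0$.

So Lemma~\ref{L:val} applies if the maximal ideal of $B_\n$ is
idempotent or principal. Otherwise let $t$ be an element of this ideal
outside its square. Then $B_\n/tB_\n$ is a valuation ring with a nonzero
idempotent maximal ideal, so $w^2\notin tB_\n$ for some nonunit $w$. The
ideal $(t,w)$ is not principal and its square is not zero, which is
impossible.
\qed

\begin{theorem}
\label{T:str}
Either $R$, or the ring $R'$ of a splitting of some ideal, is a nodal,
pseudo-nodal or Klein ring.
\end{theorem}

\textbf{Proof.}
We may assume that $R$ is not a valuation ring. By (a),
$\dim_k\m/\m^2\leq2$.

\smallskip
{\it Case $\dim_k\m/\m^2=2$.} By (a), any two elements which are
independent modulo $\m^2$ generate $\m$. Suppose that $\m^2$ is not
principal, and let $(R',x,y)$ be a splitting of $\m$. The maximal ideal
of $R'/R'y$ is isomorphic to $R'/(y:x)$, so $R'/R'y$ is a valuation ring
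by Lemma~\ref{L:split}. The cyclic module $R'x$ over this ring is
uniserial. So is $R'y$, and $R'$ is nodal.

Suppose that $\m^2=Rx^2$ with $x\in\m\setminus\m^2$. Write $\m=(x,y)$.
Subtracting a multiple of $x$ from $y$, we may assume that $xy=0$. By
Lemma~\ref{L:val}(1), $Rx$ and $Ry$ are uniserial, so $R$ is nodal.

Otherwise $\mu(\m^2)=1$ and $z^2\in\m^3$ for all $z\in\m$. As
$\mu(\m)=2$ we get $\m^3=\m^4$, so $\m^3=0$ and $R$ is a Klein ring.

\smallskip
{\it Case $\m=\m^2$.} By Lemma~\ref{L:val}(3) there is a finitely
generated ideal $I$ with $I^4$ not principal. Let $(R',x,y)$ be a
splitting of $I$. Let $z\in(0:I^2)$ and $J=I^2+Rz$. Multiplication gives
a map
\[J/\m J\longrightarrow\mathrm{Hom}_k(I^2/\m I^2,I^4/\m I^4).\]
It has rank $2$, because $x^2$ and $y^2$ have independent images over
$k'$. By (a) it is injective. Hence $z\in\m J$, and so
$(0:I^2)\subseteq\m I^2$.

We now write $R$ for $R'$, and put $P_1=(0:y^2)$, $Q_1=(0:x^2)$,
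$K=P_1\cap Q_1$. We have just proved that $K\subseteq\m x^2+\m y^2$.
Since $P_1\supseteq(x:y)$ and $Q_1\supseteq(y:x)$, Lemma~\ref{L:split}
shows that $\m=P_1+Q_1$ and that $R/P_1$, $R/Q_1$ are valuation rings.
Let $P=P_1^2$ and $Q=Q_1^2$. Then
\[PQ\subseteq P_1Q_1K=0,\qquad\m=\m^3=P+Q.\]
As $y^2\in Q$, we have $Q_1=Q+(P\cap Q_1)\subseteq Q+\m x^2$. Moreover
$Rx^2\simeq R/Q_1$ is uniserial. By Lemma~\ref{L:glue}, $R/Q$ is a
valuation ring. So a finite subset of $P$ lies in $Rc+(P\cap Q)$ for
some $c\in P$, and a finite subset of $P^2$ lies in some $Rc^2$, which
is a cyclic $R/Q$-module. Thus $P^2$ is uniserial, and likewise $Q^2$.
Since $\m=\m^2=P^2+Q^2$, the ring is nodal.

\smallskip
{\it Case $\dim_k\m/\m^2=1$.} Let $t\in\m\setminus\m^2$. By
Lemma~\ref{L:val}, $R/Rt$ is a valuation ring with a nonzero idempotent
maximal ideal. Choose $v\in\m^2$ with $v^6\notin Rt$. The ideal
$I=(t,v)$ is not principal. We first find, in $R$ or in a ring $R'$
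which we then rename $R$, elements $x,y$ with the following properties,
where $\fa=(x:y)$ and $\fb=(y:x)$:
\begin{equation}\label{e:xy}
\begin{gathered}
xy=0,\qquad y^6\neq0,\qquad\m=Rx+\m^2=\fa+\fb,\\
R/Rx\text{ and }R/\fb\text{ are valuation rings.}
\end{gathered}
\end{equation}

If $I^2$ is principal, it is generated by $v^2$. Write $tv=av^2$. Then
$x=t-av$ and $y=v$ satisfy \eqref{e:xy}, by (b) and
Lemma~\ref{L:val}(1).

Otherwise let $(R',x,y)$ be the splitting attached to a relation
$\alpha t^2+\beta tv+\gamma v^2=0$. Since $\gamma v^2\in Rt$ and
$v^4\notin Rt$, we have $\gamma\in(t,v^2)$. Modulo $\gamma$ the
quadratic form is a product of two linear forms, one of which is $t$.
Hence $R'/(t,v^2)R'=R/(t,v^2)$ is a valuation ring, and we may assume
that $x$ is a unit multiple of $t$ modulo $\m IR'$. Then
$t,v^2\in R'x+\m yR'$, so $R'/R'x$ is a valuation ring by
Lemmas~\ref{L:glue} and~\ref{L:split}. If $y^6=0$ then
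$v^6\in R'x^6\subseteq R't+\m v^6R'$, whence $v^6\in R't\cap R=Rt$,
which is false. The other assertions of \eqref{e:xy} follow from
Lemma~\ref{L:split} and the choice of $x$.

From now on only \eqref{e:xy} is used. We have $y^5\notin Rx$, and
$R/Rx$ is a valuation ring, so $\fa\subseteq Rx+Ry^4$. Since $y\in\fb$,
it follows that
\[\m=Rx+\fb,\qquad x\fb\subseteq Rx\cap Ry=\fa y\subseteq Ry^5.\]
Let $Q=\fb^2$. Then $\m=Rx+\m^2=Rx+Q$. The maximal ideal of $R/Q$ is a
cyclic $R/\fb$-module, because $x\fb\subseteq Q$. So $R/Q$ is a
valuation ring.

The ideal $Q$ is the directed union of the ideals $J^2$, where
$J\subseteq\fb$ is finitely generated and contains $y$. Let $c\in J$
generate $J$ modulo $Rx$. From $y\in Rc+Rx$ we get $y^2\in Rcy$. Hence
$J^2\subseteq Rc^2+x\fb\subseteq Rc$, and $xc\in Ry^5\subseteq Rcy^4$.
So $(x-q)c=0$ for some $q\in Ry^4\subseteq Q$. The ideal $Ry$ is a
cyclic $R/Rx$-module, so it is uniserial. Lemma~\ref{L:glue}, with $L$
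the image of $Rx$, shows that $R/R(x-q)$ is a valuation ring. Therefore
$Rc$ is uniserial. Thus $Q$ is uniserial, and $xc'=qc'$ for $c'\in J^2$.
The ring is pseudo-nodal, with $x$ in the role of $t$.
\qed

\begin{example}
\label{E:pseudo}
Consider the ring of Hahn series in $X$ over $k$ with nonnegative
rational exponents, modulo $X^3$. Let $W$ be the subring of finite sums.
It is a valuation ring; let $Q$ be its maximal ideal. The element
$t=\sum_{n\geq1}X^{3-1/n}$ satisfies $t^2=0$, and it acts on each
$c\in Q$ as one of its partial sums. So $R=W+kt$ is pseudo-nodal. It is
henselian, since $\m$ is a nil ideal.

This ring is not nodal. If $\m$ is the sum of two ideals with zero
product, one of them contains series of arbitrarily small order, and so
the other is zero. But $\m$ is not uniserial, since $t$ and $X$ are
incomparable in $R$.
\end{example}

\section{Finitely presented modules over tame rings}
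\label{S:mod}
Let $R$ be nodal, with $\m=P\oplus Q$. We choose a generator, called a
{\it label}, of each nonzero principal ideal contained in $P$ or in $Q$.
A {\it zigzag} is a finite path or cycle whose vertices are alternately
called rows and columns, and whose edges carry labels alternately in $P$
and in $Q$.

The matrix of a path has the label of each edge in the corresponding row
and column, and zeros elsewhere. Its cokernel is a {\it string module},
unless the path consists of a single column. Given a cycle and
$\Gamma\in GL_n(k)$, we form a block matrix in the same way. An edge
with label $c$ contributes $c1_n$, except for one edge with label in
$Q$, which contributes $c$ times a lifting of $\Gamma$. The cokernel is
a {\it band module} if the zigzag has no nontrivial automorphism and
$\Gamma$ is indecomposable under similarity.

For the ring $O=k[[u,v]]/(uv)$, with labels $u^i$ and $v^j$ and any
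field $k$, the next theorem is due to Nazarova and Roiter \cite{NR}; see
also \cite{Lev,KL2}. We reduce the general case to this one.

\begin{theorem}
\label{T:string}
Let $R$ be nodal with $P\cap Q=0$. Each finitely presented module is a
direct sum of string and band modules, which are indecomposable and
unique up to order and isomorphism. Two string or band modules are
isomorphic if and only if their zigzags are isomorphic and, for bands,
their matrices $\Gamma$ are similar.
\end{theorem}

\textbf{Proof.}
A minimal presentation matrix has its entries in $\m$ and is unique up
to equivalence. Conversely, a matrix over $\m$ is equivalent to a
minimal one with zero columns added. So we classify the matrices
$\Phi=\Phi_P+\Phi_Q$, where $\Phi_P,\Phi_Q$ have entries in $P,Q$.

Given finitely many of them, write each $\Phi_P$ as $UDU'$, with $U,U'$
invertible and $D$ diagonal, the nonzero entries of $D$ being labels.
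Let $p_1,\dots,p_r$ be the labels which occur, with
$p_{i+1}\in\m p_i$. We replace $U,U'$ by $\bar U,\bar U'$ and $p_i$ by
$u^i$, and we treat $\Phi_Q$ in the same way with $v$. The sum of the
results is a matrix $\Phi^\flat$ over $O$.

We claim that a pair of matrices over $k$ lifts to a solution $(H,G)$ of
$H\Phi=\Phi'G$ over $R$ if and only if it lifts to a solution of
$H\Phi^\flat=\Phi'^\flat G$ over $O$. Since $R=R/Q\times_kR/P$, the
parts in $P$ and in $Q$ can be solved separately. So we may assume that
both matrices are diagonal with entries in $P$. The system then splits
into independent equations $hp=p'g$, where $p,p'$ are labels or zero.
The condition on $\bar h,\bar g$ is empty if $p=p'=0$. Otherwise it is
$\bar h=\bar g$ if $p=p'$, it is $\bar g=0$ if $p\in\m p'$, and it is
$\bar h=0$ if $p'\in\m p$. These conditions are the same over $O$, which
proves the claim.

So $\Phi,\Phi'$ are equivalent if and only if $\Phi^\flat,\Phi'^\flat$
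are. With the obvious diagonalizations, $\flat$ sends the matrix of a
zigzag to the matrix of the relabelled zigzag, with the same $\Gamma$.
Now $\Phi^\flat$ is equivalent to a sum of matrices of paths and bands
over $O$. Their labels are invariant factors of the two parts of
$\Phi^\flat$, so they come from labels of $R$. This gives the
decomposition of $\Phi$. Uniqueness and the isomorphism criterion
transfer in the same way, and they imply indecomposability.
\qed

\bigskip
The claim also shows that, for any cycle and any $\Gamma$, the cokernel
does not depend on the lifting of $\Gamma$.

If $R$ is nodal and $P\cap Q\neq0$, this ideal is uniserial and
annihilated by $\m$, so it is a simple ideal $Rs$. If $R$ is a Klein
ring we put $\m^2=Rs$. In both cases Theorem~\ref{T:string} applies to
$R/Rs$, and the next result completes the classification.

\begin{proposition}
\label{P:socle}
In these two cases each finitely presented module $E$ is isomorphic to
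$R^r\oplus E'$, where $sE'=0$.
\end{proposition}

\textbf{Proof.}
By induction on $\mu(E)$ it is enough to find a surjection $E\to R$ when
$sE\neq0$. A Klein ring is artinian with socle $Rs$, hence
self-injective. It embeds in $E$, so it is a summand.

Let $R$ be nodal, and $E=F/N$, where $N$ is the image of a matrix
$\Phi=\Phi_P+\Phi_Q:R^b\to F$ over $\m$. The subspace
$U=\{\bar u\mid su\in N\}$ of $\bar F$ is proper. Choose a linear form
$\varphi:F\to R$ with $\bar\varphi\neq0$ and $\bar\varphi(U)=0$.

Diagonalize $\Phi_P$. For each diagonal entry $p\notin Rs$, with basis
vector $e$ of $F$, there is $p'\in P$ with $pp'=s$. Since
$p'\Phi=p'\Phi_P$, we have $se\in N$, so $\varphi(e)\in\m$. Adding to
$\varphi$ a form with values in $P$, we may assume that
$\varphi(e)\in Q$ for these $e$. Then $\varphi\Phi_P$ has its entries in
$Rs$, while $\varphi\Phi_Q$ is unchanged. After the same operation for
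$Q$ we have $\varphi\Phi=s\omega$, with $\omega$ a linear form on $k^b$.

Let $K_P\subseteq k^b$ be spanned by the vectors of the diagonalizing
basis which $\Phi_P$ sends into $sF$, and define $K_Q$ likewise. By
adding multiples of $p'$ to the values $\varphi(e)$ we can add to
$\omega$ any form vanishing on $K_P$. The same holds for $K_Q$. So we
can make $\omega=0$, provided that $\omega$ vanishes on $K_P\cap K_Q$.

A vector of this intersection has liftings $w_1,w_2$ with
$\Phi_Pw_1,\Phi_Qw_2\in sF$. Choose $w$ congruent to $w_1$ modulo $Q$
and to $w_2$ modulo $P$. Then $\Phi w\in N\cap sF$, so
$\varphi\Phi w=0$, as required. The resulting $\varphi$ induces a
surjection $E\to R$.
\qed

\bigskip
To treat pseudo-nodal rings we need two kinds of inflations.

\begin{lemma}
\label{L:infl}
Let $R'$ be an inflation of $R$ which is free, or the henselization of
$R$. If $R$ is a nodal, pseudo-nodal or Klein ring, then $R'$ is a ring
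of the same kind.
\end{lemma}

\textbf{Proof.}
First let $R$ be a valuation ring. We show that each $z\in R'$ is a unit
multiple of an element of $R$. If $R'$ is free, it suffices to factor
out a coordinate of $z$ which divides the others. For the henselization
of a valuation domain the assertion is classical. In general let $N$ be
the nilradical of $R$. It is prime, $N=aN$ for $a\notin N$, and $R'/NR'$
is the henselization of $R/N$. This settles the case $z\notin NR'$.

If $az=0$ with $a\in R\setminus N$, then by flatness $z=bz_1$ with
$b\in R$ and $ab=0$. As $Nb=0$, the assertion follows from that for
$z_1$ modulo $NR'$.

Finally let $z\in NR'$ have nonzero image in $R'\otimes R_N$. This ring
is a field modulo $N$, so it is a direct limit of local finite \'etale
$R_N$-algebras. These are free inflations of $R_N$. With the first case
this gives $az=bw$, where $a\in R\setminus N$, $0\neq b\in N$, and $w$
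is a unit of $R'$. Write $b=ab'$. Then
$z-b'w\in(0:a)R'\subseteq\m b'R'$, so $z$ is a unit multiple of $b'$.

Now let $R$ be local and $J$ a uniserial ideal. Applying this to the
rings $R/(0:c)$, $0\neq c\in J$, we see that $JR'$ is uniserial. Also
$R'/QR'$ is a valuation ring if $R/Q$ is one. This proves the lemma for
nodal and pseudo-nodal rings. For a Klein ring with $\m=(u,v)$ it
follows from $u^2=v^2=2uv=0$.
\qed

\bigskip
The following construction is modelled on Kaplansky's adjunction of
pseudo-limits to valued fields \cite{Kap}.

\begin{proposition}
\label{P:pseudo}
Let $R$ be henselian and pseudo-nodal, with $Q$ countably generated.
Then $R$ has a nodal inflation with residue field $k$.
\end{proposition}

\textbf{Proof.}
If $(t-q)Q=0$ for some $q\in Q$, then $P=R(t-q)$ is a cyclic
$R/Q$-module and $R$ is nodal. Suppose that there is no such $q$. Note
that $\m c=Qc$ for all $c\in Q$.

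Write $Q$ as an increasing union $\bigcup Rc_i$, and choose $q_i\in Q$
with $(t-q_i)c_i=0$. After passing to a subsequence,
$(t-q_i)c_{i+1}\neq0$. The elements $\delta_i=q_{i+1}-q_i$ satisfy
$\delta_ic_i=0$ and $\delta_ic_{i+1}\neq0$. Hence
$\delta_{i+1}=e_i\delta_i$ with $e_i\in Q$.

Call a sequence $(g_i)_{i\geq i_0}$ in $R[T]$ {\it admissible of degree}
$d\geq1$ if each $g_i$ is monic of degree $d$, is congruent to $T^d$
modulo $Q$, and $g_{i+1}(T)$ divides $g_i(e_i(1+T))$. Choose such a
sequence of least degree $d$. If there is none, put $d=\infty$ and
$g_i=0$. Let $B$ be the direct limit of the rings $R[T_i]/(g_i(T_i))$
under the maps $T_i\mapsto e_i(1+T_{i+1})$. It is flat, and
$B/QB=R/Q$. So $R'=B_{\m B}$ is an inflation with $R'/QR'=R/Q$.

The element $q=q_i+\delta_i(1+T_i)$ of $QR'$ is independent of $i$, and
$(t-q)c_i=0$ for all $i$. So $(t-q)QR'=0$, and it remains to prove that
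$QR'$ is uniserial. Call an element of $QR'$ {\it bad} if it is not a
unit multiple of an element of $Q$. We show that no element is bad.

Up to a unit, each element of $QR'$ is of the form $f(T_i)$, where $f$
has coefficients in $Q$ and degree less than $d$. Suppose that $f(T_i)$
is bad, with $r=\deg f$ as small as possible, $i$ being allowed to vary.
Then $1\leq r<d$. Write $f=ch$, where $c\in Q$ and $h$ has degree $r$
and a unit coefficient. By Hensel's lemma $h=h_1h_2$, where $h_2(0)$ is
a unit and $h_1$ is monic of degree equal to the order of $\bar h$ at
$0$. Then $h_2(T_i)$ is a unit and $ch_1(T_i)$ is bad, so this order is
$r$. After multiplying $c$ by a unit we therefore have $f=cg'_i$, with
$g'_i$ monic and congruent to $T^r$ modulo $\m$. Since $\m c=Qc$, we may
assume that this congruence holds modulo $Q$.

The polynomial $f_1(T)=g'_i(e_i(1+T))$ has coefficients in $Q$ and
degree at most $r$, and $f_1(T_{i+1})=g'_i(T_i)$ is bad. The same
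argument gives $f_1=c'g'_{i+1}$. By repeating it we obtain an admissible
sequence of degree $r<d$, a contradiction.
\qed

\bigskip
\textbf{Proof of Theorem~\ref{T:main}.}
By Theorems~\ref{T:wild} and~\ref{T:str} and Proposition~\ref{P:excl},
only $(3)\Rightarrow(4)$ remains. By Lemma~\ref{L:infl} we may assume
that $R$ is a henselian nodal, pseudo-nodal or Klein ring, with $k$
algebraically closed. We prove $(*)$ for $R$. Let $\Phi$ be a matrix
with $a$ rows over $R[T]=R[T_1,\dots,T_N]$.

Suppose that $R$ is nodal with $P\cap Q=0$. The ring
$R(T)=R[T]_{\m R[T]}$ is of the same kind, with the same labels, because
a polynomial with coefficients in $P$ or in $Q$ is a unit multiple of
one of its coefficients. By Theorem~\ref{T:string}, $\Phi$ is equivalent
over $R(T)$ to a sum of an identity matrix, of matrices of paths, and of
matrices of cycles attached to companion matrices $\Gamma_j$ over
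$k(T)$. The sum of the sizes of the $\Gamma_j$ is at most $a$. This
equivalence, the liftings of the $\Gamma_j$ and their inverses are
defined over $R[T,1/h]$ for some $h$ with $\bar h\neq0$. If
$\bar h(\bar\tau)\neq0$, the module $\coker\Phi(\tau)$ is then
determined by the matrices $\Gamma_j(\bar\tau)$. We take for $f$ the
list of the coefficients of their characteristic polynomials, leading
coefficients omitted.

If $R$ is another nodal ring or a Klein ring, we take the map $f$ given
by $R/Rs$. By Proposition~\ref{P:socle} and Theorem~\ref{T:string}, a
module $E$ with $a$ generators is determined by $E/sE$ and an integer
$r$ with $0\leq r\leq a$. So $(*)$ holds.

Let $R$ be pseudo-nodal. By the L\"owenheim--Skolem theorem, the
structure $(R,Q,t)$ has a countable elementary substructure $R_0$
containing the coefficients of $\Phi$. It is a henselian pseudo-nodal
ring, and its residue field is algebraically closed. By
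Proposition~\ref{P:pseudo} it has a nodal inflation with the same
residue field. So $(*)$ holds for $R_0$, by Proposition~\ref{P:desc}.
For the resulting $U$ and $f$, it says that among any $a+2$ points
$\tau$ over one fibre of $f$, two give isomorphic cokernels. This is a
first order statement with parameters in $R_0$, so it is true in $R$.
\qed

\begin{remark}
\label{R:inv}
Let $R$ satisfy the conditions of Theorem~\ref{T:main}. If the ring in
(3) is a nodal or Klein ring, or if its ideal $Q$ is countably
generated, then $R$ has a nodal or Klein inflation $R'$. The
decomposition of $E\otimes R'$ is then a complete invariant of a
finitely presented module $E$. In the remaining case the same holds
after descending any given countable set of modules to a countable
elementary subring, which does not affect their isomorphisms. We do not
determine which sums of strings and bands over $R'$ come from $R$.
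\end{remark}

\section{The $\lambda$-dimension}
\label{S:dim}
For a finitely generated module $E$, let $\lambda_R(E)$ be the supremum
of the integers $n$ such that $E$ has a free resolution with
$F_0,\dots,F_n$ of finite rank. The {\it $\lambda$-dimension} of $R$ is
at most $n$ when $\lambda_R(E)\geq n$ forces $\lambda_R(E)=\infty$.
Couchot \cite{Cou} proved that it is at most $2$ for a valuation ring.

\begin{theorem}
\label{T:dim}
The $\lambda$-dimension of a tame local ring is at most $4$.
\end{theorem}

\textbf{Proof.}
Passing to syzygies, it is enough to show that no module has
$\lambda_R(E)=4$. This equality is preserved by inflation. It is
expressed by first order statements on four matrices, so it also passes
to a suitable countable elementary subring. By the preceding sections we
may assume that $R$ is nodal, Klein rings being noetherian. By
\cite{Cou} we may assume that $R$ is not a valuation ring. Let
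$\lambda_R(E)\geq4$, and let $\Phi_i:R^{b_i}\to R^{b_{i-1}}$,
$1\leq i\leq4$, begin a minimal resolution.

Suppose that $P\cap Q=0$. Diagonalizing the two parts of $\Phi_1$, we
see that $\ker\Phi_1$ is a finite direct sum of ideals contained in $P$
or in $Q$. Consider a nonzero summand, say in $P$. It has
$\lambda_R\geq2$, so it is of the form $Rp$, and
$(0:p)=Q\oplus(0:_Pp)$ is finitely presented. Hence $Q=Ry$, and
$(0:y)=P\oplus(0:_Qy)$ is finitely generated. So $P$ is principal too.

Let $\mathcal C$ consist of the ideals in $P$ with
$\lambda_{R/Q}=\infty$ and of the ideals in $Q$ with
$\lambda_{R/P}=\infty$. The ideal $(0:_Pp)$ is finitely generated, and
$(0:_PP)$ and $(0:_QQ)$ are zero or simple. By Couchot's bound,
$\mathcal C$ contains $Rp$, $P$ and $Q$. The syzygy over $R$ of a member
of $\mathcal C$ is a direct sum of two members. Hence
$\lambda_R(E)=\infty$.

Suppose that $P\cap Q=Rs$. If $p\in P\setminus Rs$ and $pp'=s$ with
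$p'\in P$, then $(0:_Pp)=Pp'$. Let $Z=\ker\Phi_i$,
$Z_P=Z\cap P^{b_i}$ and $Z_Q=Z\cap Q^{b_i}$. Then $Z_P$ is a direct sum
of $b_i$ nonzero ideals of the form $P$ or $Pp'$, and similarly for
$Z_Q$. The map $w_P+w_Q\mapsto\Phi_iw_P$ embeds $Z/(Z_P+Z_Q)$ in
$sR^{b_{i-1}}$. So $Z$ is finitely generated if $P$ and $Q$ are
principal, and then $\lambda_R(E)\neq4$.

We may therefore assume that $Q$ is not principal, so that $Q=Q^2$. Let
$\rho_i$ be the number of entries outside $Rs$ in a diagonal form of
$(\Phi_i)_Q$. It is the Goldie dimension of $\Phi_i(Q^{b_i})$. For
$i=1,2$ we have $Z_Q=QZ=\Phi_{i+1}(Q^{b_{i+1}})$, whence
$\rho_{i+1}=b_i$. This module lies in $cR^{b_i}$ for some $c\in Q$, so
none of the above summands is $Q$, and $\rho_i=b_i$. Thus
$\Psi=\Phi_2$ is square, of size $b=\rho_2=\rho_3$.

Now take $i=2$ and $L=\im(\Phi_3)_Q$. Then $\m L=Z_Q$, so
$\Psi(L)\simeq L/\m L$ has dimension at least $b$. From $\Psi\Phi_3=0$
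we get $\Psi(L)\subseteq\Psi(P^b)\cap sR^b$. Hence a diagonal form of
$\Psi_P$, like one of $\Psi_Q$, has no diagonal entry in $Rs$. Replacing
each entry $p$ by $p'$, we obtain a matrix $\Psi_P^*$ over $P$ with
$\Psi_P\Psi_P^*=\Psi_P^*\Psi_P=s1_b$, and likewise $\Psi_Q^*$. Let
$\Theta=\Psi_P^*-\Psi_Q^*$. Its image lies in $Z$, contains $Z_P+Z_Q$,
and maps onto $sR^b$ under the above embedding. So
$\ker\Psi=\im\Theta$. The diagonal entries $p'$ are not in $Rs$, so
$\ker\Theta\subseteq\m R^b$, and the same argument gives
$\ker\Theta=\im\Psi$. Hence $\lambda_R(E)=\infty$.
\qed

\begin{example}
Let $V$ be the ring of finite sums $\sum a_rX^r$, $r\in\mathbb Q_{\geq0}$,
over $k$, modulo $X^2$. Let $R=V\times_kk[[Y]]$, with $P$ the maximal
ideal of $V$ and $Q=RY$. This ring is nodal, so it is tame by the proof
of $(3)\Rightarrow(4)$. We have
\[(0:X+Y)=RX,\qquad(0:X)=RX\oplus RY,\qquad(0:Y)=P,\]
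and $P$ is not finitely generated. Hence $\lambda_R(R/R(X+Y))=3$, and
the $\lambda$-dimension of $R$ is exactly $4$.
\end{example}

\end{document}
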